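# A short proof of the sharp-interface limit of a multispecies Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Mellet proved that the energy of a Patlak–Keller–Segel system with $N$ species $\Gamma$-converges to a weighted perimeter of partitions. We give a short proof that relies only on textbook properties of $BV$ functions. The main obstacle is to meet $N$ mass constraints at once. We remove it by multiplying each species by its own constant, an operation whose cost is explicit and quadratic. The transition layers are obtained by mollifying the partition and composing with a single map, so neither Baldo's theorem nor polyhedral approximation is used. The proof works in every dimension and needs no vacuum region. The inequality behind the lower bound also gives a direct proof of the conditional convergence to the multiphase Hele–Shaw flow.

**MSC codes.** 49J45, 35A15, 35B25, 76D27.

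## 1. Introduction

### 1.1. The multispecies PKS model

Jang and Mellet [JM] recently studied cell sorting through the limit $\varepsilon\to0$ of the Patlak–Keller–Segel (PKS) system

$$\varepsilon\partial_t\rho_i-\operatorname{div}\big(\rho_i\nabla f_m'(|\rho|_1)\big)+\operatorname{div}\Big(\rho_i\sum_{j=1}^N\alpha_{ij}\nabla\phi_j^\varepsilon\Big)=0,\qquad i=1,\dots,N,\tag{1.1}$$

with no-flux boundary conditions on $\Omega\subset\mathbb R^d$. Here $\rho=(\rho_1,\dots,\rho_N)$ is the vector of densities, $|\rho|_1=\rho_1+\dots+\rho_N$, and $f_m(r)=r^m/(m-1)$. The potential $\phi^\varepsilon$ of $\rho$ is the weak solution of

$$\sigma\phi^\varepsilon-\varepsilon^2\Delta\phi^\varepsilon=\rho\ \text{ in }\Omega,\qquad \partial_n\phi^\varepsilon=0\ \text{ on }\partial\Omega.\tag{1.2}$$

Their main theorem identifies the $\Gamma$-limit of the energy of (1.1), and our purpose is to simplify its proof. We also shorten their derivation of the Hele–Shaw flow. Their classification of engulfment regimes is a separate question and is not treated here.

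### 1.2. Main assumptions

Throughout, $d\ge1$, $m>2$, $\sigma>0$, the masses $m_1,\dots,m_N$ are positive, and $\Omega$ is a bounded Lipschitz domain. (Boundary regularity is left implicit in [JM].) The matrix $A=(\alpha_{ij})$ satisfies:

**(A1)** $A$ is symmetric and positive semidefinite.

**(A2)** The columns of $A$ are nonzero and pairwise distinct.

In particular $\alpha_{ii}>0$. We write $|v|_A^2=v^TAv$ and set

$$\theta_i=\Big(\frac{\alpha_{ii}}{2\sigma}\Big)^{\frac1{m-2}},\qquad a_i=\frac{m-2}{m-1}\theta_i^{m-1},\qquad \omega_i=\theta_ie_i,\qquad \zeta_i=\frac{\omega_i}{\sigma}.$$

The index $0$ stands for the vacuum, with $\theta_0=0$ and $e_0=\omega_0=\zeta_0=0$.

### 1.3. Main results

For $\rho\in L^m(\Omega;\mathbb R^N_{\ge0})$ with $\int_\Omega\rho_i=m_i$ for all $i$, the energy is

$$\mathcal E^\varepsilon(\rho)=\frac1\varepsilon\int_\Omega f_m(|\rho|_1)+a\cdot\rho-\frac12\rho^TA\phi^\varepsilon\,dx .$$

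It is $+\infty$ on the rest of $L^1(\Omega)^N$. To describe its limit, define

$$H(\phi)=\frac\sigma2|\phi|_A^2-f^*(A\phi-a),\qquad f^*(v)=\Big(\frac{m-1}{m}\max\{v_1,\dots,v_N,0\}\Big)^{\frac m{m-1}},$$

and

$$\sigma_{ij}=d_A(\zeta_i,\zeta_j),\qquad d_A(\phi,\phi')=\inf_\gamma\frac1{\sqrt2}\int_0^1\sqrt{H(\gamma)}\,|\gamma'|_A\,dt,\tag{1.3}$$

where $\gamma$ runs over piecewise $C^1$ curves from $\phi$ to $\phi'$. The introduction of [JM] writes the endpoints as $\theta_ie_i$, which corresponds to the normalization $\sigma=1$ used in its proofs. The factor $1/\sigma$ appears in its Section 3.3.

Let $\mathcal A$ be the set of functions $\rho=\sum_{i=0}^N\omega_i\chi_{E_i}$, where $E_0,\dots,E_N$ is a partition of $\Omega$ into sets of finite perimeter with $\theta_i|E_i|=m_i$ for $i\ge1$. Put $\Sigma_{ij}=\Omega\cap\partial^*E_i\cap\partial^*E_j$, and let $\nu_{ij}$ be the outer normal of $E_i$ on $\Sigma_{ij}$. The limit energy is

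$$\mathcal E^0(\rho)=\sum_{i,j=0}^N\sigma_{ij}\mathcal H^{d-1}(\Sigma_{ij})=\sum_{i<j}2\sigma_{ij}\mathcal H^{d-1}(\Sigma_{ij})\qquad\text{for }\rho\in\mathcal A,$$

and $\mathcal E^0=+\infty$ outside $\mathcal A$.

**Theorem 1.1** ([JM, Theorem 1.1]). *Under (A1) and (A2), $\mathcal E^\varepsilon$ $\Gamma$-converges to $\mathcal E^0$ in $L^1(\Omega)^N$:*

*(i) If $\rho^\varepsilon\to\rho$ in $L^1$, then $\liminf\mathcal E^\varepsilon(\rho^\varepsilon)\ge\mathcal E^0(\rho)$.*

*(ii) Every $\rho\in L^1(\Omega)^N$ is the $L^1$ limit of a family with $\limsup\mathcal E^\varepsilon(\rho^\varepsilon)\le\mathcal E^0(\rho)$.*

The statement in [JM] also assumes that there is room for vacuum:

$$\sum_{i=1}^N m_i/\theta_i<|\Omega|.\tag{1.4}$$

Our proof of Theorem 1.1 does not use this.

For the evolution we adopt the notion of solution in [JM, Theorem A.1]. A solution is a weakly continuous curve $\rho^\varepsilon:[0,\infty)\to L^m(\Omega;\mathbb R^N_{\ge0})$ starting from $\rho^\varepsilon_{in}$, together with fluxes $j_i^\varepsilon$, such that:

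**(S1)** $\partial_t\rho_i^\varepsilon+\operatorname{div}j_i^\varepsilon=0$ weakly, with no flux through $\partial\Omega$.

**(S2)** For all $\xi\in C_c^\infty(\overline\Omega\times[0,\infty);\mathbb R^d)$ tangent to $\partial\Omega$, the total flux $j^\varepsilon=\sum_i j_i^\varepsilon$ satisfies

$$\iint j^\varepsilon\cdot\xi=\frac1\varepsilon\iint|\rho^\varepsilon|_1^m\operatorname{div}\xi+(\rho^\varepsilon)^TA(\xi\cdot\nabla)\phi^\varepsilon .$$

**(S3)** For all $t\ge0$,

$$\mathcal E^\varepsilon(\rho^\varepsilon(t))+\frac12\sum_i\int_0^t\!\!\int_\Omega\frac{|j_i^\varepsilon|^2}{\rho_i^\varepsilon}\le\mathcal E^\varepsilon(\rho^\varepsilon_{in}).$$

**Theorem 1.2** (cf. [JM, Theorem 1.3]). *Assume (A1), (A2) and (1.4), and let $\partial\Omega$ be smooth. Let $\rho^\varepsilon$ be solutions with $\mathcal E^\varepsilon(\rho^\varepsilon_{in})\le M$ and $\rho^\varepsilon_{in}\to\rho_{in}$ in $L^1$. Along a subsequence:*

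*(i) $\rho^\varepsilon(t)\to\rho(t)$ in $L^1$, locally uniformly in $t\ge0$, and $\mathcal E^0(\rho(t))\le M$ for every $t$.*

*(ii) There are $v_i\in L^2(\Omega\times(0,\infty))^d$ with $\partial_t\rho_i+\operatorname{div}(\rho_iv_i)=0$ weakly, with no flux through $\partial\Omega$ and initial datum $\rho_{in}$. For all $t$,*

$$\mathcal E^0(\rho(t))+\frac12\sum_i\int_0^t\!\!\int_\Omega\rho_i|v_i|^2\le\liminf\mathcal E^\varepsilon(\rho_{in}^\varepsilon).\tag{1.5}$$

*(iii) The pressure $p^\varepsilon=\frac1\varepsilon\big(\frac m{m-1}|\rho^\varepsilon|_1^m+a\cdot\rho^\varepsilon-(\rho^\varepsilon)^TA\phi^\varepsilon\big)$ has a weak-star limit $p$ in $L^2_{loc}([0,\infty);C^s(\overline\Omega)^*)$ for all $s\in(0,1)$.*

*(iv) If $\int_0^T\mathcal E^\varepsilon(\rho^\varepsilon)\,dt\to\int_0^T\mathcal E^0(\rho)\,dt$, then $j=\sum_i\rho_iv_i$ satisfies*

$$\int_0^T\!\!\int_\Omega j\cdot\xi-p\operatorname{div}\xi=-\sum_{i,k=0}^N\sigma_{ik}\int_0^T\!\!\int_{\Sigma_{ik}}(I-\nu_{ik}\otimes\nu_{ik}):D\xi\,d\mathcal H^{d-1}dt\tag{1.6}$$

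*for all $\xi\in C_c^\infty(\overline\Omega\times[0,T);\mathbb R^d)$ tangent to $\partial\Omega$.*

In [JM] the right side of (1.5) is printed as $\mathcal E^0(\rho_{in})$. The two agree when $\mathcal E^\varepsilon(\rho^\varepsilon_{in})\to\mathcal E^0(\rho_{in})$. For other data, passing to the limit in (S3), here as in [JM], gives only (1.5), and we claim no more.

## 2. Motivations and related works

### 2.1. The mass constraints

The recovery sequence of [JM] starts from Baldo's construction [B] for polyhedral partitions, which yields densities whose masses are wrong by $O(\varepsilon)$. Most of the work goes into repairing this. All species are first reduced by a common factor, and then $N$ droplets are placed in the vacuum. A droplet of one species may carry other species in its boundary layer. The radii are therefore chosen inductively, using an ordering of the $\alpha_{ii}$ and a triangular property of $\partial f^*$. Finally the droplets are decoupled by Green function estimates.

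We replace this construction by the substitution $\rho_i\mapsto\lambda_i\rho_i$, with the trial potential held fixed. By identity (3.4) below, it costs $O(\varepsilon^{-1}\max_i|\lambda_i-1|^2)=O(\varepsilon)$. Section 4.2 carries this out in a few lines, from the same input that [JM] takes from [B]. Section 4.3 then proves that input directly.

### 2.2. Brief review of the literature

The one-species limit is due to Kim, Mellet and Wu [KMW] under a density constraint, and to Mellet [M] for $m>2$. For one species the mass can be restored by translating the profile, as in Rozowski [R]. From [M, JM] we borrow the joint functional $\mathcal G^\varepsilon$, the recovery of a density from a potential by pointwise minimization, and the stress identity (5.2). We reprove what we use. Repairing one mass constraint by a global perturbation of size $O(\varepsilon)$ is classical for the Modica–Mortola energy, where one adds a constant [S].

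The lower bound follows Modica and Mortola [MM] and Baldo [B], and the reparametrization of curves in Section 4.3 is the usual one from [B]. Recovery sequences based on mollifying a $BV$ function are due to Poliakovsky [P] and to Conti and De Lellis [CD], who optimize over the kernel. We keep one radial kernel, encode all the profiles in a map of the phase space, and evaluate the energy by Fubini's theorem and Fatou's lemma.

For the dynamics, the duality bound on the pressure comes from [JKM]. The curvature term is handled in [JM] by quoting Laux and Simon [LS, Proposition 3.1], who extended the Reshetnyak argument of Luckhaus and Modica [LM] to several phases. We obtain it from the equality case in the lower bound.

## 3. Preliminaries

### 3.1. Notations and definitions

Constants $C,c>0$ do not depend on $\varepsilon$. We write $|\nabla\phi|_A^2=\sum_k|\partial_k\phi|_A^2$. The standard facts (BV1)–(BV3) are stated in Appendix B. For $\rho\in\mathbb R^N_{\ge0}$ and $\phi\in\mathbb R^N$, let

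$$W(\rho)=f_m(|\rho|_1)+a\cdot\rho-\frac1{2\sigma}|\rho|_A^2,$$

$$g(\rho,\phi)=W(\rho)+\frac1{2\sigma}|\rho-\sigma\phi|_A^2=f_m(|\rho|_1)-(A\phi-a)\cdot\rho+\frac\sigma2|\phi|_A^2.\tag{3.1}$$

Since $m>2$, we have $W(\rho)\ge c|\rho|^m-C$. For functions on $\Omega$, set

$$\mathcal G^\varepsilon(\rho,\psi)=\int_\Omega\frac1\varepsilon g(\rho,\psi)+\frac\varepsilon2|\nabla\psi|_A^2,\qquad \mathcal F^\varepsilon(\psi)=\int_\Omega\frac1\varepsilon H(\psi)+\frac\varepsilon2|\nabla\psi|_A^2 .$$

If $\rho\in L^m(\Omega;\mathbb R^N_{\ge0})$ has the prescribed masses, then

$$\mathcal E^\varepsilon(\rho)=\mathcal G^\varepsilon(\rho,\phi^\varepsilon)\le\mathcal G^\varepsilon(\rho,\psi)\qquad\text{for all }\psi\in H^1(\Omega)^N.\tag{3.2}$$

The equality follows by testing (1.2) with $A\phi^\varepsilon$. The inequality holds because $\mathcal G^\varepsilon(\rho,\cdot)$ is convex and, by (1.2), stationary at $\phi^\varepsilon$.

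### 3.2. The multi-well structure of the energy

**Lemma 3.1.** *The function $W$ is nonnegative and its zeros are $\omega_0,\dots,\omega_N$. Moreover $|\omega_i-\omega_j|_A>0$ for $i\ne j$.*

*Proof.* Let $\kappa_i(r)=\frac{r^{m-1}}{m-1}-\theta_i^{m-2}r+a_i$. Expanding $|\rho|_1\sum_i\alpha_{ii}\rho_i-|\rho|_A^2$ gives

$$W(\rho)=\sum_{i=1}^N\rho_i\,\kappa_i(|\rho|_1)+\frac1{2\sigma}\sum_{1\le i<j\le N}\rho_i\rho_j|e_i-e_j|_A^2.\tag{3.3}$$

The function $\kappa_i$ is strictly convex with $\kappa_i(\theta_i)=\kappa_i'(\theta_i)=0$, and $|e_i-e_j|_A>0$ by (A1) and (A2). This proves the first claim.

Next, $|\omega_i|_A^2=2\sigma\theta_i^m$. Hence $|\omega_i-\omega_j|_A=0$ forces $\theta_i=\theta_j$, and then $Ae_i=Ae_j$, so $i=j$. ∎

Given $\phi\in\mathbb R^N$, let $v=A\phi-a$, let $k\in\{1,\dots,N\}$ be the first index at which $v_k$ is largest, and set

$$R(\phi)=re_k,\qquad r=\Big(\frac{m-1}m\max\{v_k,0\}\Big)^{\frac1{m-1}}.$$

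The map $R$ is Borel and locally bounded, and its values lie on the coordinate axes.

**Lemma 3.2.** *We have $H(\phi)=\min_\rho g(\rho,\phi)=g(R(\phi),\phi)$. For every $\lambda\ge0$,*

$$g(\lambda R(\phi),\phi)=H(\phi)+\frac{|R(\phi)|^m}{m-1}\big(\lambda^m-1-m(\lambda-1)\big).\tag{3.4}$$

*Proof.* By (3.1), $g(\rho,\phi)\ge g(|\rho|_1e_k,\phi)$, and $t\mapsto f_m(t)-tv_k$ attains its minimum over $[0,\infty)$ at $r$. So $R(\phi)$ is a minimizer. Substituting $rv_k=\frac m{m-1}r^m$ and $f^*(v)=r^m$ into (3.1) gives (3.4), and $\lambda=1$ identifies the minimum. ∎

Thus $H$ is a nonnegative continuous function on the Euclidean space $(\mathbb R^N/\ker A,|\cdot|_A)$. It tends to infinity at infinity because $\frac m{m-1}<2$. By (3.1) and the two lemmas, its zeros in this space are the $N+1$ distinct points $\zeta_i$, and

$$R(\zeta_i)=\omega_i,\qquad \sigma_{ij}>0\quad(i\ne j).\tag{3.5}$$

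For the second assertion, note that any curve from $\zeta_i$ to $\zeta_j$ crosses a fixed small annulus around $\zeta_i$ on which $H\ge c$.

## 4. The Γ-convergence of the energy

### 4.1. The liminf property

Define $d_i=2\min\{d_A(\zeta_i,\cdot),\max_j\sigma_{ij}\}$. This function is bounded and Lipschitz for $|\cdot|_A$, and $d_i(\zeta_j)=2\sigma_{ij}$. Using segments in (1.3), we get

$$|d_i(\phi')-d_i(\phi)|\le\big(\sqrt{2H(\phi)}+o(1)\big)|\phi'-\phi|_A\qquad\text{as }\phi'\to\phi .$$

Let $\rho^\varepsilon$ have finite energy and potential $\phi^\varepsilon$, and put

$$w_i^\varepsilon=d_i(\phi^\varepsilon),\qquad \mu^\varepsilon=\frac1\varepsilon g(\rho^\varepsilon,\phi^\varepsilon)+\frac\varepsilon2|\nabla\phi^\varepsilon|_A^2 .$$

By (3.2), $\int_\Omega\mu^\varepsilon=\mathcal E^\varepsilon(\rho^\varepsilon)$. Fix $b\in\mathbb R^d$. Differentiating along almost every line parallel to $b$ and using $H\le g$, we find

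$$b\cdot\nabla w_i^\varepsilon\le\sqrt{2H(\phi^\varepsilon)}\,|(b\cdot\nabla)\phi^\varepsilon|_A\le\frac1\varepsilon g(\rho^\varepsilon,\phi^\varepsilon)+\frac\varepsilon2|(b\cdot\nabla)\phi^\varepsilon|_A^2\quad\text{a.e.}\tag{4.1}$$

In particular $|\nabla w_i^\varepsilon|\le\mu^\varepsilon$. The next statement contains Theorem 1.1(i).

**Proposition 4.1.** *Suppose that $\ell=\liminf\mathcal E^\varepsilon(\rho^\varepsilon)<\infty$. Then a subsequence of $\rho^\varepsilon$ converges in $L^1$ to some $\rho=\sum_j\omega_j\chi_{E_j}\in\mathcal A$ with $\mathcal E^0(\rho)\le\ell$. Along it, $w_i^\varepsilon\to w_i=\sum_j2\sigma_{ij}\chi_{E_j}$ in $L^1$.*

*Proof.* Pass to a subsequence whose energies tend to $\ell$. Then $w_i^\varepsilon$ is bounded in $W^{1,1}$, $\rho^\varepsilon$ is bounded in $L^m$, and $\int_\Omega g(\rho^\varepsilon,\phi^\varepsilon)\le C\varepsilon$. So we may assume that:

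- $w_i^\varepsilon$ converges in $L^1$ and a.e. to some $w_i\in BV(\Omega)$;
- $g(\rho^\varepsilon,\phi^\varepsilon)\to0$ a.e.;
- $\mu^\varepsilon dx$ converges weakly to a measure $\mu$ of mass $\ell$ on $\overline\Omega$.

For a.e. $x$, the sequence $\rho^\varepsilon(x)$ is bounded, its cluster points are zeros of $W$, and $|\rho^\varepsilon(x)-\sigma\phi^\varepsilon(x)|_A\to0$. If $\omega_j$ is a cluster point, then $w_i(x)=2\sigma_{ij}$ for all $i$. By (3.5), $j$ is the only index with $w_j(x)=0$, so the cluster point is unique.

Hence $\rho^\varepsilon\to\rho=\sum_j\omega_j\chi_{E_j}$ a.e., where $E_j=\{w_j=0\}$. The $L^m$ bound upgrades this to $L^1$ convergence, which preserves the masses. As $\chi_{E_j}$ is a Lipschitz function of $w_j$, we have $\rho\in\mathcal A$.

Finally, $|\nabla w_i^\varepsilon|\le\mu^\varepsilon$ gives $|Dw_i|\le\mu$. By (BV1),

$$Dw_i=2\sigma_{ij}\nu_{ij}\,\mathcal H^{d-1}\quad\text{on }\Sigma_{ij}.\tag{4.2}$$

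The sets $\Sigma_{ij}$ with $i<j$ are disjoint, so $\mathcal E^0(\rho)\le\sum_{i<j}\mu(\Sigma_{ij})\le\ell$. ∎

### 4.2. The limsup property

We need trial potentials, with no constraint on their masses. They are constructed in Section 4.3.

**Proposition 4.2.** *Let $\rho\in\mathcal A$ and $\delta>0$. There are uniformly bounded $\psi^\varepsilon\in C^1(\overline\Omega)^N$ with*

$$\big|\{x\in\Omega:\psi^\varepsilon\ne\rho/\sigma\}\big|\le C\varepsilon,\qquad \limsup_{\varepsilon\to0}\mathcal F^\varepsilon(\psi^\varepsilon)\le\sum_{i<j}(2\sigma_{ij}+\delta)\mathcal H^{d-1}(\Sigma_{ij}).$$

*Proof of Theorem 1.1(ii).* We may assume that $\rho\in\mathcal A$. Fix $\delta>0$ and let $\tilde\rho^\varepsilon=R(\psi^\varepsilon)$. These functions are uniformly bounded, and by (3.5) they equal $\rho$ outside a set of measure $O(\varepsilon)$. For small $\varepsilon$, define

$$\rho_i^\varepsilon=\lambda_i^\varepsilon\tilde\rho_i^\varepsilon,\qquad \lambda_i^\varepsilon=\frac{m_i}{\int_\Omega\tilde\rho_i^\varepsilon}=1+O(\varepsilon).$$

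Then $\rho^\varepsilon$ is nonnegative, has exactly the prescribed masses, and converges to $\rho$ in $L^1$.

Since $R$ takes values on the axes, at each $x$ we have $\rho^\varepsilon(x)=\lambda_k^\varepsilon R(\psi^\varepsilon(x))$ for some $k$. So (3.4) gives $g(\rho^\varepsilon,\psi^\varepsilon)\le H(\psi^\varepsilon)+C\varepsilon^2$ throughout $\Omega$. By (3.2),

$$\mathcal E^\varepsilon(\rho^\varepsilon)\le\mathcal G^\varepsilon(\rho^\varepsilon,\psi^\varepsilon)\le\mathcal F^\varepsilon(\psi^\varepsilon)+C\varepsilon .$$

A diagonal argument as $\delta\to0$ finishes the proof. ∎

### 4.3. The trial potentials: Proof of Proposition 4.2

**Step 1: Choose one profile for each pair of phases.**

For $i<j$, take a curve $\beta:[0,1]\to\mathbb R^N$ from $\zeta_i$ to $\zeta_j$ with $\int_0^1\sqrt{2H(\beta)}|\beta'|_A<2\sigma_{ij}+\delta$. After reparametrization, it is $C^1$ and constant near both ends. For $h>0$, define $\gamma_{ij}(t(s))=\beta(s)$, where

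$$t'(s)=\left(\frac{|\beta'|_A^2+h}{2H(\beta)+h}\right)^{1/2},$$

and extend $\gamma_{ij}$ to $\mathbb R$ by constants. If $h$ is small enough, then

$$\int_{\mathbb R}H(\gamma_{ij})+\frac12|\gamma_{ij}'|_A^2\,dt\le\int_0^1\sqrt{(2H(\beta)+h)(|\beta'|_A^2+h)}\,ds\le2\sigma_{ij}+\delta.\tag{4.3}$$

Fix $L$ such that every $\gamma_{ij}'$ has compact support in $(-L,L)$.

**Step 2: Mollify and compose.**

Let $\eta\ge0$ be a smooth radial function with integral $1$ and $\{\eta>0\}=B_L$. The function $q(t)=\int_{\{z_1<t\}}\eta\,dz$ is a diffeomorphism from $(-L,L)$ onto $(0,1)$.

The points $\omega_0,\dots,\omega_N$ are the vertices of a nondegenerate simplex. On its edges, define

$$\Phi\big((1-q(t))\omega_i+q(t)\omega_j\big)=\gamma_{ij}(t),\qquad t\in\mathbb R,\ i<j.$$

This map is $C^1$ on each edge and equals $\zeta_i$ near $\omega_i$. Extend it by $\zeta_i$ to a small ball around $\omega_i$. Extend it by nearest-point projection to tubes around the edges, thin enough to meet each other only inside these balls. Multiplying by a cutoff, we obtain $\Phi\in C^1_c(\mathbb R^N;\mathbb R^N)$, unchanged on the edges and equal to $\zeta_i$ on a ball $B_c(\omega_i)$.

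By (BV2), extend $\rho$ to a bounded function in $BV(\mathbb R^d)^N$ with $|D\rho|(\partial\Omega)=0$. With $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$, set

$$u^\varepsilon=\eta_\varepsilon*\rho,\qquad \psi^\varepsilon=\Phi(u^\varepsilon).$$

In $\Omega$ we have $\psi^\varepsilon=\rho/\sigma$ wherever $|u^\varepsilon-\rho|<c$. Since $\|u^\varepsilon-\rho\|_{L^1}\le L\varepsilon|D\rho|(\mathbb R^d)$, the first assertion follows from Chebyshev's inequality.

**Step 3: Write the energy as an integral over the interfaces.**

Let

$$K_\varepsilon=\chi_\Omega\Big(H(\psi^\varepsilon)+\frac{\varepsilon^2}2|\nabla\psi^\varepsilon|_A^2\Big),\qquad \Theta_\varepsilon(x)=\varepsilon^{1-d}|D\rho|(B_{L\varepsilon}(x)).$$

We claim that $K_\varepsilon\le C\Theta_\varepsilon$. Fix $x\in\Omega$, and let $\bar\rho$ be the mean of $\rho$ on $B=B_{L\varepsilon}(x)$. By (BV3), $\varepsilon^{-d}\int_B|\rho-\bar\rho|\le C\Theta_\varepsilon(x)$. Therefore

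$$|u^\varepsilon(x)-\bar\rho|+\varepsilon|\nabla u^\varepsilon(x)|+\min_i|\bar\rho-\omega_i|\le C\Theta_\varepsilon(x).$$

For the last term we used that $\rho\in\{\omega_0,\dots,\omega_N\}$ on $B\cap\Omega$, and that $|B\cap\Omega|\ge c\varepsilon^d$ because $\Omega$ is Lipschitz. Now $H\circ\Phi$ is bounded and vanishes near each $\omega_i$, so $H(\Phi(u))\le C\min_i|u-\omega_i|$. Since $D\Phi$ and $\varepsilon\nabla u^\varepsilon$ are bounded, the claim follows.

With the convention $0/0=0$, Fubini's theorem gives

$$\mathcal F^\varepsilon(\psi^\varepsilon)=\int_{\mathbb R^d}\frac{K_\varepsilon}{\Theta_\varepsilon}(x)\,\frac{|D\rho|(B_{L\varepsilon}(x))}{\varepsilon^d}\,dx=\int_{\mathbb R^d}\int_{B_L}\frac{K_\varepsilon}{\Theta_\varepsilon}(y+\varepsilon z)\,dz\,d|D\rho|(y).\tag{4.4}$$

**Step 4: Pass to the limit pointwise.**

The last integrand in (4.4) is uniformly bounded and the measure is finite. By Fatou's lemma, it suffices to bound the upper limit of the integrand. For $y\notin\overline\Omega$ it vanishes when $\varepsilon$ is small. By (BV1), $|D\rho|$-almost every other $y$ lies in some $\Sigma_{ij}$ with $i<j$.

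Fix such a $y$ and a point $z\in B_L$, and write $\nu=\nu_{ij}(y)$ and $t=z\cdot\nu$. The functions $\rho(y+\varepsilon\,\cdot)$ converge in $L^1_{loc}$ to the step from $\omega_i$ to $\omega_j$ across $\nu^\perp$. This has two consequences.

First, their convolutions with $\eta$ converge in $C^1_{loc}$ to $x\mapsto(1-q(x\cdot\nu))\omega_i+q(x\cdot\nu)\omega_j$. By the definition of $\Phi$,

$$K_\varepsilon(y+\varepsilon z)\to k_{ij}(t):=H(\gamma_{ij}(t))+\tfrac12|\gamma_{ij}'(t)|_A^2 .$$

Second, $\Theta_\varepsilon(y+\varepsilon z)$ is their total variation in the open ball $B_L(z)$. By lower semicontinuity,

$$\liminf\Theta_\varepsilon(y+\varepsilon z)\ge|\omega_i-\omega_j|\,J(t),\qquad J(t):=\mathcal H^{d-1}(B_L\cap\{x_1=t\})>0 .$$

Slicing $B_L$ by hyperplanes orthogonal to $\nu$ and using (4.3), we get

$$\int_{B_L}\frac{k_{ij}(z\cdot\nu)}{J(z\cdot\nu)}\,dz=\int_{-L}^Lk_{ij}(t)\,dt\le2\sigma_{ij}+\delta .$$

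Since $|D\rho|=|\omega_i-\omega_j|\mathcal H^{d-1}$ on $\Sigma_{ij}$, the upper limit of (4.4) is at most $\sum_{i<j}(2\sigma_{ij}+\delta)\mathcal H^{d-1}(\Sigma_{ij})$. This proves Proposition 4.2 and completes the proof of Theorem 1.1. ∎

## 5. Convergence of the gradient flow

### 5.1. Phase separation: Theorem 1.2(i)–(ii)

*Proof of (i).* By (S3), $\mathcal E^\varepsilon(\rho^\varepsilon(t))\le M$, so $\rho^\varepsilon(t)$ is bounded in $L^m$. The Cauchy–Schwarz inequality gives

$$\int_0^\infty\|j_i^\varepsilon(t)\|_{L^1}^2\,dt\le2m_iM.\tag{5.1}$$

By (S1), the functions $t\mapsto\int_\Omega\rho^\varepsilon_i(t)\varphi$ are then uniformly $\frac12$-Hölder for each smooth $\varphi$. The Arzelà–Ascoli theorem provides a subsequence and a curve $\rho$ such that $\rho^\varepsilon(t_\varepsilon)\rightharpoonup\rho(t)$ in $L^m$ whenever $t_\varepsilon\to t$.

Proposition 4.1, applied to arbitrary subsequences, shows that this convergence is strong in $L^1$ and that $\mathcal E^0(\rho(t))\le M$. Strong convergence along every $t_\varepsilon\to t$ implies that $\rho$ is continuous in $L^1$ and that the convergence is locally uniform. ∎

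*Proof of (ii).* By (S3), we may assume that $j_i^\varepsilon/\sqrt{\rho_i^\varepsilon}$ converges weakly in $L^2(\Omega\times(0,\infty))$. Call the limit $\sqrt{\theta_i}\,v_i$. For every $T$, part (i) gives $\sqrt{\rho_i^\varepsilon}\to\sqrt{\theta_i}\chi_{E_i}$ in $L^2(\Omega\times(0,T))$. Hence $j_i^\varepsilon\rightharpoonup\rho_iv_i$ in $L^1(\Omega\times(0,T))$, and (S1) passes to the limit. Inequality (1.5) follows from (S3), Theorem 1.1(i) and the weak lower semicontinuity of the $L^2$ norm. ∎

### 5.2. The pressure and the evolution law: Theorem 1.2(iii)–(iv)

We keep the notations $\mu^\varepsilon$ and $w_i^\varepsilon$ of Section 4.1, and introduce the $d\times d$ matrices

$$\Pi^\varepsilon_{kl}=\varepsilon(\partial_k\phi^\varepsilon)^TA\,\partial_l\phi^\varepsilon,\qquad S^\varepsilon=\mu^\varepsilon I-\Pi^\varepsilon .$$

The matrix $\Pi^\varepsilon$ is positive semidefinite, and $\|S^\varepsilon(t)\|_{L^1}\le CM$.

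Let $\xi\in C^1(\overline\Omega)^d$ be tangent to $\partial\Omega$. Since $\phi^\varepsilon\in H^2$, we can test (1.2) with $A(\xi\cdot\nabla)\phi^\varepsilon$ and integrate by parts:

$$\frac1\varepsilon\int_\Omega(\rho^\varepsilon)^TA(\xi\cdot\nabla)\phi^\varepsilon=\int_\Omega\Pi^\varepsilon:D\xi-\Big(\frac\sigma{2\varepsilon}|\phi^\varepsilon|_A^2+\frac\varepsilon2|\nabla\phi^\varepsilon|_A^2\Big)\operatorname{div}\xi .$$

By (3.1), $|\rho^\varepsilon|_1^m-\frac\sigma2|\phi^\varepsilon|_A^2=\varepsilon p^\varepsilon-g(\rho^\varepsilon,\phi^\varepsilon)$. So (S2) and a density argument give, for a.e. $t$ and all such $\xi$,

$$\int_\Omega j^\varepsilon\cdot\xi-p^\varepsilon\operatorname{div}\xi=-\int_\Omega S^\varepsilon:D\xi.\tag{5.2}$$

*Proof of (iii).* Let $\Lambda^\varepsilon(t)=M+\|j^\varepsilon(t)\|_{L^1}$, which is bounded in $L^2(0,T)$ by (5.1). Bars now denote means over $\Omega$.

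Given $\varphi\in C^s(\overline\Omega)$, solve $\Delta u=\varphi-\bar\varphi$ with $\partial_nu=0$. The Schauder estimate gives $\|\nabla u\|_{C^1}\le C\|\varphi\|_{C^s}$. Taking $\xi=\nabla u$ in (5.2), we get

$$\|p^\varepsilon(t)-\bar p^\varepsilon(t)\|_{(C^s)^*}\le C\Lambda^\varepsilon(t).\tag{5.3}$$

The proof in [JM] normalizes the pressure to have mean zero, and in that case (5.3) is all that is needed. Lemma A.1 shows that $|\bar p^\varepsilon|\le C\Lambda^\varepsilon$ as well, so $p^\varepsilon$ itself is bounded in $L^2(0,T;(C^s)^*)$ for all $s$ and $T$. Since $C^s$ lies in the closure of $C^\infty(\overline\Omega)$ in $C^{s/2}$, which is separable, a diagonal subsequence converges weak-star. ∎

*Proof of (iv).* Along a subsequence, $\varepsilon^{-1}g(\rho^\varepsilon,\phi^\varepsilon)\rightharpoonup P$ and $\Pi^\varepsilon\rightharpoonup\Pi$ as measures on $\overline\Omega\times[0,T]$. Then $\mu^\varepsilon\rightharpoonup\mu=P+\frac12\operatorname{tr}\Pi$. By (i), Proposition 4.1 and dominated convergence, $w_i^\varepsilon\to w_i$ in $L^1(\Omega\times(0,T))$. Passing to the limit in (4.1), we obtain

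$$|D_xw_i|\le\mu,\qquad b\cdot D_xw_i\le P+\tfrac12b^T\Pi b\quad\text{for all }b\in\mathbb R^d.\tag{5.4}$$

Let $\mu^0=\sum_{i<j}2\sigma_{ij}\,\mathcal H^{d-1}|_{\Sigma_{ij}(t)}\,dt$, and let $\nu=\nu_{ij}$ on $\Sigma_{ij}(t)$ for $i<j$. By (4.2), $D_xw_i=\nu\mu^0$ on that interface. The first inequality in (5.4) therefore gives $\mu\ge\mu^0$. By hypothesis the two measures have the same mass, so $\mu=\mu^0$.

We can thus write $P=\pi\mu^0$ and $\Pi=\tau\mu^0$, where $\tau$ is symmetric positive semidefinite and $\pi+\frac12\operatorname{tr}\tau=1$. Apply the second inequality in (5.4) to a countable dense set of vectors $b$. At $\mu^0$-almost every point,

$$Q(b):=\pi+\tfrac12b^T\tau b-b\cdot\nu\ge0\qquad\text{for all }b\in\mathbb R^d.$$

On the other hand, $Q(\nu)=\frac12(\nu^T\tau\nu-\operatorname{tr}\tau)\le0$. So $Q(\nu)=0$ and $\nabla Q(\nu)=0$, which means that $\tau\nu=\nu$ and $\operatorname{tr}\tau=1$. As $\tau$ is positive semidefinite, $\tau=\nu\otimes\nu$.

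Hence $S^\varepsilon\rightharpoonup(I-\nu\otimes\nu)\mu^0$. Integrating (5.2) in time and letting $\varepsilon\to0$ gives (1.6). ∎

## Appendix A. The mean of the pressure

This lemma is needed only to state Theorem 1.2(iii) without normalizing the pressure. It is the only place where (1.4) is used.

**Lemma A.1.** *In the setting of Section 5.2, $|\bar p^\varepsilon(t)|\le C\Lambda^\varepsilon(t)$ for small $\varepsilon$ and a.e. $t\le T$.*

*Proof.* Let $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}$ and

$$V=\big\{x\in\Omega_r:|\rho^\varepsilon(x,t)|_1\le\tfrac12\min_{i\ge1}\theta_i\big\}.$$

By (1.4) and Theorem 1.2(i), we can fix $r>0$ so that $|V|\ge c$ for small $\varepsilon$ and all $t\le T$. On $V$, (3.3) gives $|\rho^\varepsilon|\le CW(\rho^\varepsilon)$, so

$$\varepsilon|p^\varepsilon|\le C\big(|\rho^\varepsilon|+|\rho^\varepsilon-\sigma\phi^\varepsilon|_A^2\big)\le Cg(\rho^\varepsilon,\phi^\varepsilon).$$

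Thus $\int_V|p^\varepsilon|\le CM$.

Let $G$ be the fundamental solution of $\Delta$, multiplied by a cutoff that is supported in $B_r$ and equals $1$ near $0$. Then $\Delta G=\delta_0-\vartheta$, with $\vartheta\in C_c^\infty(B_r)$ and $\int\vartheta=1$. By (5.2), $\nabla p^\varepsilon=\operatorname{div}S^\varepsilon-j^\varepsilon$. Hence, in $\Omega_r$,

$$p^\varepsilon-\bar p^\varepsilon=\vartheta*(p^\varepsilon-\bar p^\varepsilon)+\sum_{k,l}\partial_k\partial_lG*S^\varepsilon_{kl}-\sum_k\partial_kG*(j^\varepsilon)_k .$$

The first term is bounded by $C\Lambda^\varepsilon$ by (5.3), and the last has $L^1$ norm at most $C\Lambda^\varepsilon$. For the middle term we use the Calderón–Zygmund estimate $|\{|D^2G*F|>\lambda\}|\le C\|F\|_{L^1}/\lambda$ [St, Chapter II]. Applying it to the mollified identity and passing to the limit, we get

$$|V\cap\{|p^\varepsilon-\bar p^\varepsilon|>\lambda\}|\le C\Lambda^\varepsilon/\lambda .$$

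If $\bar p^\varepsilon\neq0$, take $\lambda=|\bar p^\varepsilon|/3$. Every point of $V$ then satisfies $|p^\varepsilon|>\lambda$ or $|p^\varepsilon-\bar p^\varepsilon|>\lambda$. So $c\le|V|\le C\Lambda^\varepsilon/\lambda$. ∎

## Appendix B. Some properties of BV functions

Besides compactness, lower semicontinuity and the $L^1$ estimate for mollification, we use the following facts from [AFP].

**(BV1)** (Theorems 3.59 and 4.17.) Let $E_0,\dots,E_N$ partition $\Omega$ into sets of finite perimeter, and let $u=\sum_ic_i\chi_{E_i}$. The sets $\Sigma_{ij}$ with $i<j$ are disjoint, and

$$Du=\sum_{i<j}(c_j-c_i)\otimes\nu_{ij}\,\mathcal H^{d-1}|_{\Sigma_{ij}}\quad\text{in }\Omega.$$

For $y\in\Sigma_{ij}$, the functions $u(y+\varepsilon\,\cdot)$ converge in $L^1_{loc}$ to $c_i$ on $\{z\cdot\nu_{ij}(y)<0\}$ and to $c_j$ on $\{z\cdot\nu_{ij}(y)>0\}$.

**(BV2)** (Proposition 3.21, followed by truncation.) If $\Omega$ is bounded and Lipschitz, every bounded $u\in BV(\Omega)$ has a bounded extension in $BV(\mathbb R^d)$ with $|Du|(\partial\Omega)=0$.

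**(BV3)** (Theorem 3.44 and scaling.) If $B$ is a ball of radius $r$ and $u\in BV(B)$ has mean $u_B$, then $\int_B|u-u_B|\le Cr|Du|(B)$.
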